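\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Jacobson radical of noncommutative $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Math.\ Subject Classification.} Primary: 47L35, 46L52;
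Secondary: 46H10, 47L65.}

\begin{abstract}
We determine the Jacobson radical of every finite or semifinite
subdiagonal algebra $\A$ in a von Neumann algebra $\M$. It is the closed
span of the corners $p\M p^\perp$, where $p\in\M$ runs over the invariant
projections of $\A$. In fact, we show that the distance from $T\in\A$ to
the radical equals the supremum of the spectral radii of the products
$BT$, with $B$ in the unit ball of $\A$. Consequently $\A$ is semisimple
exactly when its invariant projections are central in $\M$. This carries
Ringrose's criterion from nests to algebras which may have no nontrivial
invariant projections and only scalars on the diagonal.
\end{abstract}

\maketitle

Triangular matrices and bounded analytic functions are the two basic
models for a nonselfadjoint operator algebra. In 1967,
Arveson~\cite{Arv} brought them under one definition, that of a
subdiagonal algebra. When a trace is present these algebras are known as
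noncommutative $H^\infty$ spaces, and much of classical function theory
has been extended to them; see~\cite{BL} for finite traces and~\cite{Bek}
for semifinite ones. The class includes the nest subalgebras of finite
von Neumann algebras, the weak* Dirichlet algebras, and the weakly closed
analytic crossed products of trace preserving actions of ordered groups.

As regards the Jacobson radical, the two models lie at opposite extremes.
The algebra $H^\infty$ is semisimple, while a nontrivial nest algebra has
a nonzero radical, which Ringrose described in 1965~\cite{Rin}. What is
the radical of a general subdiagonal algebra? As far as we know this has
remained open even for finite traces, as has the question of which of
these algebras are semisimple. We answer both questions for all finite
and semifinite traces.

To state the result, let $\A$ be a subdiagonal subalgebra of $\M$ and let
$\cL$ be the set of projections $p\in\M$ with $p^\perp\A p=0$. A
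\emph{partition} $\cP$ is a finite sequence
$0=p_0\le p_1\le\dots\le p_n=1$ in $\cL$, and the corresponding diagonal
of $T\in\A$ is
\[
\Delta_\cP(T)=\sum_{i=1}^n(p_i-p_{i-1})T(p_i-p_{i-1}).
\]
Writing $r$ for the spectral radius, we prove:

\begin{theorem}\label{main}
If $\A$ is a semifinite subdiagonal subalgebra of $\M$, then $\Rad\A$ is
the norm closed linear span of the sets $p\M p^\perp$, $p\in\cL$.
Moreover, for every $T\in\A$,
\[
\dist(T,\Rad\A)=\sup_{B\in\A,\ \|B\|\le1}r(BT)
=\inf_{\cP}\|\Delta_\cP(T)\|.
\]
\end{theorem}

The closest earlier results concern algebras which are defined by their
invariant projections. Ringrose's theorem says that an element of a nest
algebra is in the radical if and only if it has arbitrarily small
diagonals; see also~\cite{Dav}. Gilfeather and Larson~\cite{GL} treated
nest subalgebras of von Neumann algebras. Hopenwasser~\cite{Hop} proposed
the same criterion for commutative subspace lattices, and Davidson and
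Orr~\cite{DO} proved it for lattices of width two. On the side of the
lattice, Bhat and Kumar~\cite{BK} showed that the invariant projections
of a logmodular algebra commute, and form a nest when $\M$ is a factor.

Ringrose's method is to build a shift out of operators taken from the
corners $p\M p^\perp$, and we use it too. It gives no information inside
an \emph{atom}, that is, an interval of $\cL$ which can be subdivided only
by central projections. For a nest subalgebra nothing is lost, since the
compression to an atom is selfadjoint. For a subdiagonal algebra the
atoms are the heart of the problem. The identity may be an atom, the
diagonal may consist of the scalars, and in general there is no Fourier
expansion to fall back on.

After fixing notation, we prove the key lemma in Section~1. It says that
inside an atom one can pass between any two projections, subject only to
the obvious restriction on central supports, by an operator of norm one
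which is almost in $\A$. In Section~2 we assemble such operators into
shifts, remove the effect of the errors by choosing phases at random, and
characterise semisimplicity. Theorem~\ref{main} is proved in Section~3.
No separability is assumed, but the trace is essential to our proof, and
we do not treat subdiagonal algebras without one.

\subsection{Definition of Subdiagonal Algebras}
Let $\M$ be a von Neumann algebra on a Hilbert space $H$, with a faithful
normal semifinite trace $\tau$. Let $\A$ be a weak* closed unital
subalgebra of $\M$ such that $\tau$ is semifinite on $\D=\A\cap\A^*$, and
let $\Phi$ be the trace preserving conditional expectation of $\M$
onto~$\D$.

\begin{definition}
The algebra $\A$ is a \emph{semifinite subdiagonal algebra} if $\A+\A^*$
is weak* dense in $\M$ and $\Phi$ is multiplicative on $\A$. It is
\emph{finite} if also $\tau(1)<\infty$.
\end{definition}

We need two facts about the \emph{finite} case, due to
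Arveson~\cite{Arv} and Exel~\cite{Exel}; both are also proved
in~\cite[Sections 1 and 3]{BL}.
\begin{enumerate}
\item[(F1)] If $x\in\M$ and $\tau(xa)=0$ for every $a\in\A\cap\ker\Phi$,
then $x\in\A$.
\item[(F2)] Every invertible positive $s\in\M$ has the form $a^*a$ with
$a,a^{-1}\in\A$.
\end{enumerate}
Applying (F2) to $s^{-1}$ shows that $s$ also has the form $aa^*$ with
$a,a^{-1}\in\A$.

From now on $\A$ is semifinite. Let $\Q$ be the set of nonzero
projections in $\D$ of finite trace. It is directed upwards, with
supremum $1$. For $q\in\Q$ the algebra $q\A q\subseteq\A$ is a finite
subdiagonal subalgebra of $q\M q$, so (F1) and (F2) apply to it.

Projections belong to $\M$, and \emph{central} means central in $\M$. We
write $c(x)$ for the central support of $x\in\M$. Recall that $x\M y=0$ if
and only if $c(x)c(y)=0$.

\subsection{The Radical and the Spectral Radius}
The Jacobson radical of a Banach algebra is closed and contains every
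nilpotent ideal. Adding an element of the radical does not change the
spectral radius. Thus, if we set
\[
\rho(T)=\sup\{r(BT):B\in\A,\ \|B\|\le1\},
\]
then
\begin{equation}\label{easy}
\rho(T)\le\dist(T,\Rad\A)\qquad(T\in\A).
\end{equation}
Our task is to bound $\rho(T)$ from below. An algebra is
\emph{semisimple} if its radical is zero, and \emph{semiprime} if it has
no nonzero nilpotent ideal.

\section{Atoms and Factorisation}

The set $\cL$ is closed under arbitrary joins and meets. Its members
commute with the selfadjoint algebra $\D$. It contains the central
projections, and $zp+z^\perp p'\in\cL$ whenever $p,p'\in\cL$ and $z$ is a
central projection. The second part of the next lemma is a form
of the theorem of Bhat and Kumar mentioned above; here it has a short
proof.

\begin{lemma}\label{lattice}
Let $p,p'\in\cL$.

$(i)$ The set $p\M p^\perp$ is an ideal of $\A$ with square zero.

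$(ii)$ There is a central projection $z$ with $zp\le zp'$ and
$z^\perp p'\le z^\perp p$. In particular, $p$ and $p'$ commute.
\end{lemma}

\begin{proof}
(i) Let $x\in p\M p^\perp$ and $q\in\Q$, and put $y=qxq$. Since $q$
commutes with $p$, we have $y=pyp^\perp$, and so
$\tau(ya)=\tau(y\,p^\perp ap)=0$ for all $a\in q\A q$. By (F1),
$y\in q\A q$. Letting $q$ increase to $1$ gives $x\in\A$. The relations
$ap=pap$ and $p^\perp a=p^\perp ap^\perp$, for $a\in\A$, show that
$p\M p^\perp$ is an ideal. Its square is clearly zero.

(ii) By (i), $(p')^\perp p\,\M\,p^\perp p'=0$. Hence $z=c(p^\perp p')$
satisfies $z(p')^\perp p=0$ and $z^\perp p^\perp p'=0$.
\end{proof}

An \emph{interval} is a projection $E=p'-p$ with $p\le p'$ in $\cL$. The
map $T\mapsto ETE$ is multiplicative on $\A$.

\begin{definition}
A nonzero interval $E$ is an \emph{atom} if for each $p\in\cL$ there is a
central projection $z$ with $pE=zE$.

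Given projections $e$ and $f$, we say that $e$ \emph{leads to} $f$ if for
every $\eps>0$ there is $y\in f\M e$ with $\|y\|=1$ and $\dist(y,\A)<\eps$.
\end{definition}

The following example shows why both definitions are needed in this form.

\begin{example}
In $\M=M_2(L^\infty(\T))$ consider the finite subdiagonal algebras
\[
\A_1=\begin{pmatrix}H^\infty&L^\infty\\0&H^\infty\end{pmatrix},\qquad
\A_2=\begin{pmatrix}H^\infty&H^\infty\\H^\infty_0&H^\infty\end{pmatrix},
\]
where $H_0^\infty$ consists of the functions vanishing at the origin. They
have the same diagonal. The invariant projections of $\A_1$ are the
matrices $\mathrm{diag}(\chi_U,\chi_V)$ with $V\subseteq U$. Most of these
are not in $\A_1$, and there are no minimal intervals, but $e_{11}$ and
$e_{22}$ are atoms. The invariant projections of $\A_2$ are central, so
for $\A_2$ the identity is an atom. Theorem~\ref{main} gives
$\Rad\A_1=L^\infty e_{12}$ and $\Rad\A_2=0$.

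If $U$ and its complement have positive measure and $e=\chi_U1$, then
$e\M e\cap\A_2=0$. So one cannot ask for $y\in\A$ in the definition above.
\end{example}

The next lemma is the key to the paper. For matrix valued functions one
could prove it by approximating with quotients of inner functions, as in
the theorem of Douglas and Rudin~\cite{DR}. We use only outer elements, as
supplied by (F2). The trace prevents them from escaping to zero.

\begin{lemma}\label{key}
Let $E$ be an atom. If $e,f\le E$ are projections with $c(e)c(f)\ne0$, then
$e$ leads to $f$.
\end{lemma}

\begin{proof}
Write $E=p'-p$ with $p\le p'$ in $\cL$. Suppose first that $e,f\le q$ for
some $q\in\Q$. Inverses will be taken in $q\M q$.

For $0<\delta<1$ put $h=e+\delta(q-e)$. By (F2), $h^2=a_\delta^*a_\delta$
with $a_\delta$ invertible in $q\A q$. Then $u=a_\delta h^{-1}$ is unitary
in $q\M q$. As $h$ commutes with $p$ and $p'$, both $u$ and
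$u^*=ha_\delta^{-1}$ leave these projections invariant. Hence $u$ commutes
with $E$. The partial isometry $w_\delta=ue$ has initial projection $e$,
and $\|a_\delta-w_\delta\|\le\delta$. Its final projection
$e_\delta=ueu^*$ satisfies
\begin{equation}\label{mass}
e_\delta\le qE,\qquad \tau(ze_\delta)=\tau(ze)
\quad\text{for all central projections }z.
\end{equation}
Similarly, factor $(f+\delta(q-f))^2=a'_\delta(a'_\delta)^*$ with
$a'_\delta$ invertible in $q\A q$. We obtain a partial isometry
$w'_\delta$ with final projection $f$ and
$\|a'_\delta-w'_\delta\|\le\delta$. Its initial projection $f_\delta$
satisfies the analogue of~\eqref{mass}. Note that $a_\delta$ and
$a'_\delta$ are contractions.

Let $e_0$ and $f_0$ be weak* cluster points of $(e_\delta)$ and
$(f_\delta)$ as $\delta\to0$. They are positive and dominated by $qE$.
Since $\tau$ is finite and normal on $q\M q$, the equalities
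in~\eqref{mass} pass to the limit. Therefore $c(e_0)=c(e)$ and
$c(f_0)=c(f)$.

\medskip\noindent\textbf{Claim.} $f_0\A e_0\neq0$.

\medskip\noindent\emph{Proof of Claim.}
The projection $s$ onto the closed span of $\A e_0H$ belongs to $\cL$, and
$se_0=e_0$. As $E$ is an atom, $sE=zE$ for a central projection $z$. Then
$ze_0=e_0$, so $z\ge c(e)$. Hence $f_0s=zf_0\ne0$, because
$c(e)c(f_0)\neq0$. This proves the claim.

\medskip
Choose a contraction $b\in\A$, unit vectors $\xi,\eta$ and $\gamma>0$ with
$|\langle f_0be_0\xi,\eta\rangle|>\gamma$. There are arbitrarily small
$\delta$ with $|\langle f_0be_\delta\xi,\eta\rangle|>\gamma$. For each such
$\delta$ there are arbitrarily small $\delta'$ with
$|\langle f_{\delta'}be_\delta\xi,\eta\rangle|>\gamma$. Then
$y=w'_{\delta'}bw_\delta$ lies in $f\M e$, and
\[
\|y\|=\|f_{\delta'}be_\delta\|>\gamma,\qquad
\|y-a'_{\delta'}ba_\delta\|\le\delta+\delta'.
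\]
So $y/\|y\|$ is within $(\delta+\delta')/\gamma$ of $\A$. Since $\gamma$
does not depend on $\delta$ or $\delta'$, it follows that $e$ leads to $f$.

Now let $e,f\le E$ be arbitrary with $c(e)c(f)\ne0$, and fix
$0<\eps<1/2$. Choose $v\in f\M e$ and $\xi\in eH$ with $v\xi\ne0$. For
$q\in\Q$, let $e_q$ and $f_q$ be the spectral projections of $qeq$ and
$qfq$ for $[1-\eps^2,1]$. They are dominated by $qE$, and
$\|e^\perp e_q\|\le\eps$, $\|f^\perp f_q\|\le\eps$. From
$1-e_q\le\eps^{-2}(1-qeq)$ we get $e_q\xi\to\xi$ as $q$ increases to $1$,
and likewise $f_qv\xi\to v\xi$. Thus $f_qve_q\neq0$ for some $q$. By the
case already proved, there is $y\in f_q\M e_q$ of norm one with
$\dist(y,\A)<\eps$. As $\|y-fye\|\le2\eps$, the element $fye/\|fye\|$ is
within $5\eps$ of $\A$.
\end{proof}

\section{Strings and Semisimplicity}

Fix $T\in\A$ and $\beta>0$. We describe a configuration along which $T$
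can be applied repeatedly, with a gain of $\beta$ each time.

\begin{definition}
A \emph{string of length} $n\ge1$ is a sequence $(e_i,f_i)_{i=0}^n$ of
pairs of nonzero projections such that
\begin{enumerate}
\item[(S1)] the $e_i$ are mutually orthogonal, and so are the $f_i$;
\item[(S2)] $f_jTe_i=0$ for $j<i$, and $T_i=f_iTe_i$ satisfies
$T_i^*T_i\ge\beta^2e_i$;
\item[(S3)] for $i<n$, every nonzero projection $g\le f_i$ leads to
$e_{i+1}$.
\end{enumerate}
Two strings are \emph{disjoint} if their projections $\sum_ie_i$ are
orthogonal and their projections $\sum_if_i$ are orthogonal.
\end{definition}

\begin{lemma}\label{shift}
Given a string of length $n$ and $\eps>0$, there are a contraction
$Y\in(\sum_ie_i)\M(\sum_if_i)$ and $B\in\A$ with
\[
\|B-Y\|<\eps,\qquad\|T(BT)^n\|\ge\beta^{n+1}/4.
\]
\end{lemma}

\begin{proof}
Let $\theta=2^{-1/n}$ and $0<\delta<1/n$. Put $x_0=T_0$. Suppose that
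$i<n$ and that $x_i=f_ix_i\ne0$ has been defined. The spectral projection
$g$ of $|x_i^*|$ for $[\theta\|x_i\|,\infty)$ is nonzero and dominated by
$f_i$. By (S3) we may choose $y_i\in e_{i+1}\M g$ of norm one with
$\dist(y_i,\A)<\delta$. Put $x_{i+1}=T_{i+1}y_ix_i$. Since
$y_ix_ix_i^*y_i^*\ge\theta^2\|x_i\|^2y_iy_i^*$, condition (S2) gives
\[
\|x_{i+1}\|\ge\beta\|y_ix_i\|\ge\beta\theta\|x_i\|.
\]
Therefore $\|x_n\|\ge\beta^{n+1}/2$.

By (S1), $Y=y_0+\dots+y_{n-1}$ is a contraction. By (S2), $y_jTy_i=0$
unless $j>i$. So only one term survives in the expansion of
$f_nT(YT)^ne_0$, and that term is $x_n$. Choose $B\in\A$ with
$\|B-Y\|<n\delta$. Then $\|B\|\le2$ and
\[
\|T(BT)^n-T(YT)^n\|\le n^22^{n-1}\|T\|^{n+1}\delta,
\]
so it suffices to take $\delta$ small.
\end{proof}

We now add up infinitely many of these operators. Some care is needed:
the error made for a short string may act on a long one, and the spectral
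radius is not lower semicontinuous. We get round this by an averaging
argument, in the spirit of Vesentini's theorem that $\log r$ is
subharmonic~\cite{Ves}.

\begin{lemma}\label{phases}
If there are mutually disjoint strings of lengths $n_k\to\infty$, then
$\rho(T)\ge\beta$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Apply Lemma~\ref{shift} to the $k$-th string, $k\ge1$, to get
$Y_k$ and $B_k$ with $\|B_k-Y_k\|<2^{-k}\eps$. The $Y_k$ are contractions
with orthogonal initial spaces and orthogonal ranges. Hence, for
$\omega\in\T^{\mathbb N}$, the series
\[
B(\omega)=\sum_k\omega_kB_k
=\sum_k\omega_kY_k+\sum_k\omega_k(B_k-Y_k)
\]
converges strongly to an element of $\A$ of norm at most $1+\eps$. On each
vector the convergence is uniform in $\omega$, so $B(\omega)$ is a
strongly continuous function of $\omega$. It follows that
\[
F_k(\omega)=\frac1{n_k}\log\|(B(\omega)T)^{n_k}\|
\]
is a Borel function. It is bounded above by $\log((1+\eps)\|T\|)$.

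Let $\xi,\eta$ be unit vectors. With all coordinates except $\omega_k$
fixed, the function $\langle(B(\omega)T)^{n_k}\xi,\eta\rangle$ is a
polynomial in $\omega_k$ of degree at most $n_k$. Its coefficient of
$\omega_k^{n_k}$ is $\langle(B_kT)^{n_k}\xi,\eta\rangle$. By Jensen's
formula, the mean over $\T$ of the logarithm of its modulus is at least
the logarithm of the modulus of that coefficient. Integrate over the
remaining coordinates with respect to Haar measure, and take the supremum
over $\xi$ and $\eta$. This gives
\[
\int F_k\,d\omega\ge\frac1{n_k}\log\|(B_kT)^{n_k}\|
\ge\log\beta+\frac1{n_k}\log\frac{\beta}{4\|T\|}.
\]
Now $F_k(\omega)\to\log r(B(\omega)T)$ for every $\omega$. As the $F_k$
are uniformly bounded above, Fatou's lemma yields
$\int\log r(B(\omega)T)\,d\omega\ge\log\beta$. So
$r(B(\omega)T)\ge\beta$ for some $\omega$, and
$\rho(T)\ge\beta/(1+\eps)$.
\end{proof}

\begin{proposition}\label{atom}
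If $E$ is an atom and $T\in\A$, then $\|ETE\|\le\rho(T)$.
\end{proposition}

\begin{proof}
Let $S=ETE$, with polar decomposition $S=v|S|$, and let $0<\beta<\|S\|$.
We show that $\rho(T)\ge\beta$. Let $e$ be the spectral projection of
$|S|$ for $(\beta,\infty)$, and let $\C$ be a maximal abelian selfadjoint
subalgebra of $e\M e$ containing $|S|e$. For a projection $g\in\C$ put
$\tilde g=vgv^*$. Then $g,\tilde g\le E$ and $c(\tilde g)=c(g)$. For
projections $g,h\in\C$ we have
\begin{equation}\label{block}
\tilde gS=Sg,\qquad \tilde hTg=v|S|hg.
\end{equation}

Suppose first that $g\M g$ is nonabelian for every nonzero projection
$g\in\C$. For such $g$, the algebra $\C g$ is maximal abelian in $g\M g$,
so it contains a projection $h$ which is not central in $g\M g$. Then
$z=c(h)c(g-h)\ne0$, and $zh$ and $z(g-h)$ are orthogonal projections in
$\C$, both with central support $z$. Start with $g=e$, keep the first of
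these projections, and repeat the construction with the second. This
produces mutually orthogonal nonzero projections $g_1,g_2,\ldots$ in $\C$
with $c(g_1)\ge c(g_2)\ge\cdots$.

Divide this sequence into consecutive blocks of sizes $2,3,\ldots$, and
multiply each block by the central support of its last member. As $g$
runs through one block, the pairs $(g,\tilde g)$ form a string: (S1) is
clear, (S2) follows from~\eqref{block}, and (S3) follows from
Lemma~\ref{key}. The strings are disjoint, so $\rho(T)\ge\beta$ by
Lemma~\ref{phases}.

Suppose instead that $g\M g$ is abelian for some nonzero projection
$g\in\C$. Let $\eps>0$ be so small that $t=2\eps\|T\|$ is less than
$\beta/2$. By Lemma~\ref{key} there are $y\in g\M\tilde g$ of norm one and
$B\in\A$ with $\|B-y\|<\eps$. By~\eqref{block}, $x=yS$ belongs to $g\M g$.
Also $xx^*\ge\beta^2yy^*$, so $\|x\|\ge\beta$. The operator
$X=EBTE=EBS$ satisfies $\|X-x\|\le t/2$. Since compression to $E$ is
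multiplicative on $\A$, we have $r(X)\le r(BT)$.

Choose a character $\chi$ of $g\M g$ for which $\lambda=\chi(x)$ has
modulus $\|x\|$. Let $\pi$ be the GNS representation of the state
$m\mapsto\chi(gmg)$ of $\M$. Then $\pi(g)$ is the projection onto the line
through the cyclic vector, and $\pi(x)=\lambda\pi(g)$. On the circle of
radius $t$ about $\lambda$, the resolvent of $\pi(x)$ has norm $1/t$. So
this circle misses the spectrum of every operator on the segment from
$\pi(x)$ to $\pi(X)$. The corresponding Riesz idempotents vary
continuously, and hence are all nonzero. Thus
\[
(1+\eps)\rho(T)\ge r(BT)\ge r(\pi(X))\ge\beta-t.
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{theorem}\label{semisimple}
For a semifinite subdiagonal algebra $\A$, the following are equivalent:
\begin{enumerate}
\item every projection in $\cL$ is central;
\item $\|T\|=\rho(T)$ for all $T\in\A$;
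\item $\A$ is semisimple;
\item $\A$ is semiprime.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds then the identity is an atom, and Proposition~\ref{atom}
gives (2). By~\eqref{easy}, (2) implies (3), and (3) always implies (4).
If (4) holds and $p\in\cL$, then $p\M p^\perp=0$ by Lemma~\ref{lattice},
so $p$ is central.
\end{proof}

When these conditions hold, Johnson's theorem~\cite{Joh} shows that every
homomorphism from a Banach algebra onto $\A$ is continuous.

For crossed products the criterion becomes a condition of recurrence. Let
$G$ be a discrete group with a subsemigroup $G_+$ such that
$G_+\cup G_+^{-1}=G$ and $G_+\cap G_+^{-1}=\{1\}$. Let $\alpha$ be an action
of $G$ on a von Neumann algebra $\N$ which preserves a faithful normal
semifinite trace. In $\M=\N\rtimes_\alpha G$, with implementing unitaries
$u_g$, let $\N\rtimes_\alpha G_+$ be the weak* closed span of the elements
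$xu_g$, where $x\in\N$ and $g\in G_+$. This is a semifinite subdiagonal
algebra with diagonal $\N$; compare~\cite{Arv,MMS}.

\begin{corollary}
The algebra $\N\rtimes_\alpha G_+$ is semisimple if and only if every
projection $w$ in the centre of $\N$ with $\alpha_g(w)\le w$ for all
$g\in G_+$ is $G$-invariant. In particular, it is semisimple whenever the
trace is finite.
\end{corollary}

\begin{proof}
Such a projection $w$ belongs to $\cL$, and is central in $\M$ exactly when
it is $G$-invariant. So the condition is necessary.

Assume the condition and let $p\in\cL$. Then $p$ commutes with $\N$, and
$u_gpu_g^*\le p$ for $g\in G_+$. Hence $h=\Phi(p)$ is in the centre of $\N$
and $\alpha_g(h)\le h$. The spectral projections of $h$ for the intervals
$(t,\infty)$ satisfy the same inequalities, so they are $G$-invariant, and
therefore so is $h$. Thus $\Phi(p-u_gpu_g^*)=0$ for $g\in G_+$. Since
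$\Phi$ is faithful, $p$ commutes with these $u_g$ and is central. Now apply
Theorem~\ref{semisimple}.

If the trace is finite, then $\alpha_g(w)\le w$ forces $\alpha_g(w)=w$.
\end{proof}

For an invertible measure preserving transformation of a $\sigma$-finite
space $X$, this says that $L^\infty(X)\rtimes\mathbb Z_+$ is semisimple
exactly when the transformation is conservative.

\section{Ladders and the Jacobson Radical}

It remains to deal with the part of $T$ which is not seen by any single
atom. The argument follows Ringrose's, with the additional task of keeping
track of central supports.

Again fix $T\in\A$ and $\beta>0$. For an interval $E$, let $e(E)$ be the
spectral projection of $|ETE|$ for $(\beta,\infty)$, and put
$\kappa(E)=c(e(E))$. Then $\kappa(E)\le c(E)$, and for a central
projection $z$,
\begin{equation}\label{kappa}
\|zETE\|\le\beta\iff z\kappa(E)=0.
\end{equation}

\begin{definition}
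An interval is \emph{small} if it is a finite sum of mutually orthogonal
intervals $E$ with $\|ETE\|\le\beta$. A \emph{ladder with $n$ steps} is a
sequence $p_0\le p_1\le\dots\le p_n$ in $\cL$ such that
\[
\kappa(p_1-p_0)\,\kappa(p_2-p_1)\cdots\kappa(p_n-p_{n-1})\ne0.
\]
It \emph{lies in} an interval $F$ if $p_n-p_0\le F$.
\end{definition}

\begin{lemma}\label{ladder}
If a ladder with $n+1$ steps lies in $F$, where $n\ge1$, then there is a
string of length $n$ all of whose projections are dominated by $F$.
\end{lemma}

\begin{proof}
List the steps from the top down, as $E_i=p_{n+1-i}-p_{n-i}$ for
$0\le i\le n$. Put $z=\prod_i\kappa(E_i)$ and $e_i=z\,e(E_i)$, and let $f_i$
be the range projection of $E_iTe_i$. Then $e_i,f_i\le E_i$, and all these
projections have central support $z\neq0$. Condition (S1) is clear. For
$j<i$ we have $E_jTE_i=0$ by invariance, while
$T_i^*T_i=|E_iTE_i|^2e_i\ge\beta^2e_i$. This is (S2). Finally, if $i<n$ and
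$0\ne g\le f_i$, then $e_{i+1}\M g$ is nonzero and is contained in
$p_{n-i}\M p_{n-i}^\perp\subseteq\A$. This gives (S3).
\end{proof}

\begin{lemma}\label{long}
Suppose that $\|ETE\|\le\beta$ for every atom $E$. If an interval $F$ is
not small, then ladders with any number of steps lie in $F$.
\end{lemma}

\begin{proof}
Write $F=t-s$ with $s\le t$ in $\cL$, and let $[s,t]$ denote the set of
members of $\cL$ between $s$ and $t$. For $p\in[s,t]$ consider the
projections $p'\in[p,t]$ with $\kappa(p'-p)=0$. By
Lemma~\ref{lattice}(ii), the join of two of them, $p'$ and $p''$, has the
form $zp'+z^\perp p''$ with $z$ central, and so has the same property.
They therefore increase strongly to their supremum $p^+$, and
$\kappa(p^+-p)=0$ because the norm is strongly lower semicontinuous.

For any $p'\in[p,t]$, the projection $p+\kappa(p'-p)^\perp(p'-p)$ is one of
those just considered, by~\eqref{kappa}. Hence
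\begin{equation}\label{greedy}
\kappa(p'-p)^\perp(p'-p)\le p^+-p\qquad(p'\in[p,t]).
\end{equation}

Suppose first that $c(p^+-p)=c(t-p)$ for all $p\in[s,t]$. Define $p_0=s$
and $p_{k+1}=p_k^+$. Since $F$ is not small, $p_k\ne t$ for all $k$.
Applying~\eqref{greedy} with $p=p_k$ and $p'=p_{k+2}$ gives
\[
\kappa(p_{k+2}-p_k)\ge c(p_{k+2}-p_{k+1})=c(t-p_{k+1}).
\]
The projections on the right are nonzero and decrease with $k$. So
$p_0\le p_2\le\dots\le p_{2n}$ is a ladder for every $n$.

Otherwise there is $p\in[s,t]$ for which $w=c(t-p)-c(p^+-p)$ is nonzero.
As $w(p^+-p)=0$, it follows from~\eqref{greedy} that
\begin{equation}\label{stall}
\kappa(p'-p)=c(p'-p)\quad\text{whenever }p'\in[p,t]\text{ and }p'-p\le w.
\end{equation}
Let $\cS=\{p'\in[p,t]:c(p'-p)=w\}$. This set contains $p+w(t-p)$, and it
is closed under finite meets by Lemma~\ref{lattice}(ii).

We claim that $\inf\cS=p$. If not, $E=\inf\cS-p$ is a nonzero interval
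dominated by $w$. Let $p''\in\cL$ and put $z=c(p''E)$. The projection
$p+p''E=(p''\vee p)\wedge\inf\cS$ is in $\cL$, and so
\[
p+p''E+(w-z)(t-p)\in\cS.
\]
This projection must dominate $p+E$. Multiplying by $z$ gives
$zE\le p''E$, and hence $p''E=zE$. Thus $E$ is an atom. But
$\kappa(E)=c(E)\neq0$ by~\eqref{stall}, contrary to the hypothesis. The
claim follows.

Choose $s_0\in\cS$ and put $z_0=w$. Suppose we have $s_j\in\cS$ and a
nonzero central projection $z_j\le w$. By~\eqref{kappa} and~\eqref{stall},
\[
\|z_j(s_j-p)T(s_j-p)\|>\beta.
\]
The members of $\cS$ below $s_j$ decrease strongly to $p$. So one of them,
$s_{j+1}$, satisfies $\|z_j(s_j-s_{j+1})T(s_j-s_{j+1})\|>\beta$. Then
$z_{j+1}=z_j\kappa(s_j-s_{j+1})$ is nonzero, and we can continue. For every
$n$, the sequence $s_n\le\dots\le s_0$ is a ladder lying in $F$.
\end{proof}

\begin{proposition}\label{partition}
If $\beta>\rho(T)$, then $\|\Delta_\cP(T)\|\le\beta$ for some partition
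$\cP$.
\end{proposition}

\begin{proof}
By Proposition~\ref{atom}, the hypothesis of Lemma~\ref{long} holds.
Suppose that an interval $F$ is not small, and let $n\ge2$. Take a ladder
$p_0\le\dots\le p_{2n}$ lying in $F$. The intervals $Fp_n$ and
$Fp_n^\perp$ each contain a ladder with $n$ steps, and they cannot both be
small. So $F$ is the sum of two orthogonal intervals, of which one is not
small and the other contains a ladder with $n$ steps.

If the identity were not small, we could apply this repeatedly, with
$n=2,3,\ldots$, to obtain ladders with $n$ steps lying in mutually
orthogonal intervals. Lemmas~\ref{ladder} and~\ref{phases} would then give
$\rho(T)\ge\beta$, a contradiction.

So $1=F_1+\dots+F_m$, where the $F_j$ are intervals with
$\|F_jTF_j\|\le\beta$. Their endpoints, with $0$ and $1$, generate a finite
sublattice of the commutative lattice $\cL$. Let $\cP$ be a maximal chain
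in this sublattice. By maximality, if $E$ is a difference of consecutive
members of $\cP$ and $p$ is in the sublattice, then $pE$ is $0$ or $E$.
Hence each such $E$ is dominated by some $F_j$, and
$\|\Delta_\cP(T)\|\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\R$ be the closed linear span of the sets $p\M p^\perp$, $p\in\cL$.
By Lemma~\ref{lattice}(i), $\R\subseteq\Rad\A$. For $T\in\A$ and a
partition $\cP=(p_i)_{i=0}^n$,
\[
T-\Delta_\cP(T)=\sum_{i=1}^n(p_i-p_{i-1})Tp_i^\perp\in\R.
\]
Combining this with~\eqref{easy} and Proposition~\ref{partition}, we get
\[
\rho(T)\le\dist(T,\Rad\A)\le\dist(T,\R)
\le\inf_\cP\|\Delta_\cP(T)\|\le\rho(T).
\]
So all four quantities are equal. In particular, $\Rad\A=\R$.
\end{proof}

The statement of Theorem~\ref{main} makes no reference to the trace, and
we do not know whether it holds for every subdiagonal algebra. The
obstacle is Lemma~\ref{key}: apart from its use of factorisation, its
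proof needs~\eqref{mass} to ensure that the limits $e_0$ and $f_0$ do not
vanish.

\begin{thebibliography}{99}

\bibitem{Arv} W.~B. Arveson, \emph{Analyticity in operator algebras},
Amer. J. Math. \textbf{89} (1967), 578--642.

\bibitem{Bek} T.~N. Bekjan, \emph{Noncommutative Hardy space associated
with semi-finite subdiagonal algebras}, J. Math. Anal. Appl. \textbf{429}
(2015), 1347--1369.

\bibitem{BK} B.~V.~R. Bhat and M. Kumar, \emph{Lattices of logmodular
algebras}, arXiv:2101.00782.

\bibitem{BL} D.~P. Blecher and L.~E. Labuschagne, \emph{Von Neumann
algebraic $H^p$ theory}, Function spaces, Contemp. Math. \textbf{435},
Amer. Math. Soc., 2007, 89--114; arXiv:math/0611879.

\bibitem{Dav} K.~R. Davidson, \emph{Nest algebras}, Pitman Research Notes
in Mathematics \textbf{191}, Longman, 1988.

\bibitem{DO} K.~R. Davidson and J.~L. Orr, \emph{The Jacobson radical of a
CSL algebra}, Trans. Amer. Math. Soc. \textbf{344} (1994), 925--947.

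\bibitem{DR} R.~G. Douglas and W. Rudin, \emph{Approximation by inner
functions}, Pacific J. Math. \textbf{31} (1969), 313--320.

\bibitem{Exel} R. Exel, \emph{Maximal subdiagonal algebras}, Amer. J.
Math. \textbf{110} (1988), 775--782.

\bibitem{GL} F. Gilfeather and D.~R. Larson, \emph{Nest-subalgebras of von
Neumann algebras}, Adv. Math. \textbf{46} (1982), 176--199.

\bibitem{Hop} A. Hopenwasser, \emph{The radical of a reflexive operator
algebra}, Pacific J. Math. \textbf{65} (1976), 375--392.

\bibitem{Joh} B.~E. Johnson, \emph{The uniqueness of the (complete) norm
topology}, Bull. Amer. Math. Soc. \textbf{73} (1967), 537--539.

\bibitem{MMS} M. McAsey, P.~S. Muhly and K.-S. Saito, \emph{Nonselfadjoint
crossed products (invariant subspaces and maximality)}, Trans. Amer. Math.
Soc. \textbf{248} (1979), 381--409.

\bibitem{Rin} J.~R. Ringrose, \emph{On some algebras of operators}, Proc.
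London Math. Soc. (3) \textbf{15} (1965), 61--83.

\bibitem{Ves} E. Vesentini, \emph{On the subharmonicity of the spectral
radius}, Boll. Un. Mat. Ital. (4) \textbf{1} (1968), 427--429.

\end{thebibliography}

\end{document}
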